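\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\eu}{\mathrm{e}}
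\newcommand{\vir}{\mathrm{vir}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\vdim}{\operatorname{vdim}}

\title{The range of the local-logarithmic correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The local-logarithmic correspondence compares rational curves having maximal contact with each component of a simple normal crossings divisor with rational curves in a sum of negative line bundles. Nabijou and Ranganathan showed that it can fail. For ample components, we find exactly the dimensions, numbers of components and degrees in which it always holds, for both of its cycle-level forms and for primary invariants. The primary correspondence holds on every surface and fails for space cubics through three points. We also prove the stationary correspondence for logarithmic Calabi--Yau pairs of every dimension, as conjectured by Bousseau, Brini and van Garrel. The proofs interpret maximal contact as flatness for a canonical connection on the source curve.
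\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\noindent Fix a complex projective manifold $X$ of dimension $n$ and a simple normal crossings divisor $D$ with components $D_1,\ldots,D_k$. Write $D_I=\bigcap_{i\in I}D_i$. Throughout, $\beta$ is an effective curve class which is \emph{$D$-convex} in the sense of \cite{BBvG2}: each $d_i=D_i\cdot\beta$ is positive, and $D_i\cdot\beta'\geq0$ whenever $\beta'$ and $\beta-\beta'$ are effective. The second condition is automatic when the $D_i$ are nef.

Let $\K=\K_{0,k+m}(X,\beta)$ be the Kontsevich space with markings $x_1,\ldots,x_k,y_1,\ldots,y_m$, universal curve $\pi$ and universal map $f$. For $J\subseteq\{1,\ldots,k\}$, consider logarithmic stable maps to $(X|\sum_{i\in J}D_i)$ with contact order $d_i$ to $D_i$ at $x_i$. Suppressing the pushforward to $\K$, put
\[
\Lambda^J=\prod_{i\notin J}\Big((-1)^{d_i+1}\ev_{x_i}^\star D_i\cdot\eu\big(R^1\pi_\star f^\star\OO_X(-D_i)\big)\Big)\cap\big[\K^{\max}_{0,k+m}(X|\textstyle\sum_{i\in J}D_i,\beta)\big]^{\vir}.
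\]
The extreme cases are the \emph{logarithmic class} $\Lambda^{\log}=\Lambda^{\{1,\ldots,k\}}$ and the \emph{local class} $\Lambda^{\loc}=\Lambda^{\emptyset}$. Each $\Lambda^J$ is the flat pullback of its version with $m=0$, and has dimension
\[
\nu=n-3+k+m-(K_X+D)\cdot\beta .
\]
We write $\langle\theta\rangle^J$ for the integral of a cohomology class $\theta$ over $\Lambda^J$. Suppose that $\theta$ is a product of primary insertions $\ev^\star\gamma$ and point descendants $\psi^a\ev^\star\pt$ at the $y_j$. By the divisor equation, $\langle\theta\rangle^J$ is then $\prod_{i\notin J}(-1)^{d_i+1}d_i$ times the corresponding invariant of the total space of $\bigoplus_{i\notin J}\OO_X(-D_i)$, taken relative to the preimages of the remaining divisors.

\subsection{Correspondences} We study three statements, each of which implies the next.

\smallskip
\noindent\underline{\smash{Strong form:}} \emph{$\Lambda^{\log}=\Lambda^{\loc}$ in the Chow group of $\K$.}

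\noindent\underline{\smash{Original form:}} \emph{$F_\star\Lambda^{\log}=F_\star\Lambda^{\loc}$, where $F$ forgets $x_1,\ldots,x_k$.}

\noindent\underline{\smash{Primary form:}} \emph{$\langle\theta\rangle^{\log}=\langle\theta\rangle^{\loc}$ for all $m$ and all $\theta=\prod_j\ev_{y_j}^\star\gamma_j$ with $\gamma_j\in H^\star(X)$.}
\smallskip

Van Garrel--Graber--Ruddat proved the original form for $k=1$ and conjectured it for nef components \cite{vGGR}. Tseng--You conjectured the strong form \cite{TY}. Nabijou--Ranganathan disproved both for $\PP^2$ with two lines, in degrees $4$ and $2$ respectively \cite{NR}. For hyperplane sections they gave an algorithm for the defect. They also proved the primary form for $\PP^2$ with two lines in degrees at most $4$, and for product pairs with factorwise insertions.

The local theory is now known to agree with the orbifold theory \cite{BNTY}. The logarithmic theory agrees with the orbifold theory of a suitable blowup \cite{BNR}, and is determined by the absolute theories of the strata \cite{BNR,MR}. These results compute the two sides, but do not say when they are equal. Numerical equality is known for toric pairs \cite{BBvG1} and nef Looijenga pairs \cite{BBvG2} with point insertions, and for certain surfaces with two boundary curves meeting twice \cite{vGNS}.

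\subsection{Results} The first result extends the two counterexamples of \cite[Theorem~X]{NR} to a classification.

\begin{customthm}{X}\label{thm:X}
Fix positive integers $n,k,d$ and one of the three forms. The following are equivalent.
\begin{enumerate}[(i)]
\item The form holds for every pair of dimension $n$ with $k$ ample components and every class with $\min_i d_i=d$.
\item The form holds for $\PP^n$ with $k$ general hyperplanes, in degree $d$.
\item Either $k=1$, or $k>n$, or $d$ lies in the range given by this table.
\end{enumerate}
\[
\begin{array}{l|ccc}
 & \text{strong} & \text{original} & \text{primary}\\ \hline
2=k=n & d=1 & d\leq3 & \text{all }d\\
2=k<n & d=1 & d\leq3 & d\leq4\\
3\leq k\leq n & d=1 & d\leq2 & d\leq2
\end{array}
\]
\end{customthm}

In particular the defect can be seen by primary insertions, and even by point insertions. For $\PP^3$ with three planes, the degree $3$ invariant with three point conditions is $0$ on the logarithmic side and $27$ on the local side. The second result shows that point insertions never see the defect on a Calabi--Yau pair.

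\begin{customthm}{Y}\label{thm:Y}
Suppose that $K_X+D$ is numerically trivial. For all $m$ and all $a_1,\ldots,a_m\geq0$, the invariant $\big\langle\prod_{j}\psi_{y_j}^{a_j}\ev_{y_j}^\star\pt\big\rangle^J$ is independent of $J$.
\end{customthm}

This proves the conjecture of Bousseau--Brini--van Garrel \cite[Conjecture~1.1]{BBvG2} for simple normal crossings pairs, including its intermediate geometries and with no nefness assumption. Along the way we prove the correspondence for invariants with at most two insertions, primary or stationary, whenever $-(K_X+D)$ is nef (Theorem~\ref{thm:two}). The example above shows that two cannot be replaced by three.

The cases of Theorem~\ref{thm:X} that hold in all degrees come from two criteria which do not require ampleness.

\begin{customthm}{Z}\label{thm:Z}
Suppose that no three components of $D$ meet and that no $D_i\cap D_j$ with $i\neq j$ contains a rational curve. Let $\theta=\prod_p\psi_p^{a_p}\ev_p^\star\gamma_p$, where $p$ runs over all markings. Assume that for each $p$, either $a_p=0$ or $\gamma_p\cdot D_i\cdot D_j=0$ for all $i\neq j$. Then $\langle\theta\rangle^J$ is independent of $J$. In particular, the primary form holds on every surface.
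\end{customthm}

On a surface, the only insertions excluded are descendants of the identity. The example in \cite[\S3.7]{NR} shows that the statement can fail for these.

\begin{customthm}{W}\label{thm:W}
Suppose that for every decomposition $\beta=\beta'+\beta''$ into effective classes, the set
\[
I=\{i: D_i\cdot\beta'>0\text{ and }D_i\cdot\beta''>0\}
\]
satisfies $|I|\leq1$ or $D_I=\emptyset$. Then $\Lambda^J$ is independent of $J$. In particular the strong form holds.
\end{customthm}

This applies to ample components with no common point, and to products of such pairs.

\subsection{Flat sections and further questions} A line bundle on a genus zero curve has a unique connection with logarithmic poles at the nodes and at one chosen marking. On a smooth curve, a nonzero section is flat precisely when all its zeros are at that marking. The local class is the Euler class of this flatness condition. The locus of flat sections plays the role of the naive space of \cite{NR}, and for one divisor it is Gathmann's space \cite{Gat}. As in \cite{BNR}, we study it over the universal target. Flatness is a linear condition, so this locus is stratified by vector bundles. It follows that each term of the defect is a multiple of an explicit Euler class, and the vanishing theorems become dimension counts. We never need to compute the multiples.

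Theorem~\ref{thm:X} concerns all pairs with given $(n,k,d)$ at once; an individual pair outside its range may still satisfy the correspondence. We leave two problems open.

\begin{problem}[Nef components]
Find the analogue of Theorem~\ref{thm:X} for nef components, in terms of $n$ and $(d_1,\ldots,d_k)$.
\end{problem}

\begin{problem}[Other contact orders]
For which contact orders do the stationary logarithmic and orbifold invariants of a Calabi--Yau pair agree? Johnston's examples \cite{Joh} show that some restriction is needed.
\end{problem}

\subsection*{Conventions} Chow groups and (co)homology have rational coefficients. Degrees and dimensions are complex.

\section{Counterexamples, trees, space curves}\label{sec:counter}

\noindent In this section $X=\PP^n$, the class $\beta$ has degree $d$, and $D_i=H_i=\{z_i=0\}$ with $2\leq k\leq n$. We establish each failure in Theorem~\ref{thm:X} for the least possible $n$. Larger $n$ are treated in \S\ref{sec:positivity}.

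\subsection{Setup: the two theories of projective space} The bundle $T_X(-\log D)\cong\OO^{k-1}\oplus\OO(1)^{n+1-k}$ is globally generated, so the logarithmic theory is unobstructed. Hence $\Lambda^{\log}$ is the class of the closure of the locus of maps from $\PP^1$ of the form
\begin{equation}\label{eq:maps}
f(t)=[c_1(t-x_1)^d:\cdots:c_k(t-x_k)^d:P_{k+1}(t):\cdots:P_{n+1}(t)],\qquad c_i\neq0 .
\end{equation}
We will impose linear conditions at the $y_j$, and sometimes fix one cross-ratio. By the Kleiman--Bertini theorem, the logarithmic invariant is the number of marked maps \eqref{eq:maps} satisfying general conditions of this kind.

Let $W=\pi_\star(f^\star\OO(1)\otimes\omega_\pi)$, the Serre dual of $R^1\pi_\star f^\star\OO(-1)$. For $1\leq a_j\leq n$ put
\[
N_d(a_1,\ldots,a_m)=\int_{\K_{0,m}(\PP^n,d)}\eu(W)^k\prod_j\ev_j^\star H^{a_j},\qquad
\Phi=\sum_{d\geq1}\sum_{m,\,a_j}\frac{q^d}{m!}N_d(a_1,\ldots,a_m)\,t_{a_1}\cdots t_{a_m}.
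\]
The primary local invariants are $d^kN_d(a_1,\ldots,a_m)$. Subscripts on $\Phi$ denote derivatives in the $t_a$, and a subscript greater than $n$ gives zero.

On a boundary divisor with both degrees positive, $\eu(W)$ is the product of the Euler classes of the two sides and the class $H$ at the node. If one degree is zero, it is the Euler class of the other side. So the generating series of invariants with four insertions $H^a,H^b,H^c,H^{c'}$ of fixed cross-ratio is
\begin{equation}\label{eq:wdvv}
\Phi(ab|cc')=\Phi_{a+b,c,c'}+\Phi_{a,b,c+c'}+\sum_{i+j=n+k}\Phi_{abi}\Phi_{jcc'} .
\end{equation}
This expression is therefore symmetric in $a,b,c,c'$. These are the WDVV equations.

\subsection{Hyperplanes through a point} Suppose $k=n$. The local geometry is that of a simple flip, whose quantum cohomology is studied in \cite{LLW}. We need an explicit solution. There is a unique polynomial $A=A_0+A_1\xi+\cdots+A_{n-1}\xi^{n-1}$ with coefficients in $q\,\QQ[[q,t]]$ such that
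\begin{equation}\label{eq:trees}
A\equiv q\exp(\sigma)\pmod{\xi^n},\qquad\text{where }\ \sigma=\sum_{a=1}^nt_a\xi^{a-1}+\frac{A-A_0}{\xi}.
\end{equation}
It is found order by order in $q$, as a sum over rooted trees, and its coefficients are nonnegative.

\begin{lemma}\label{lem:trees}
If $k=n$ then $\Phi_{an}=A_{n-a}$ for $1\leq a\leq n$.
\end{lemma}

\begin{proof}
After inverting $q$, the series $A_0$ is a unit. Put $u_b=\partial_bA_0$ and
\[
\kappa_b=[\xi^{n-1}]\frac{\xi^b}{A-\xi}+\delta_{bn}.
\]
Both vanish for $b>n$. Differentiating \eqref{eq:trees} gives $\partial_bA\equiv A\,\partial_b\sigma$ and $\xi\,\partial_b\sigma=\xi^b+\partial_bA-u_b$. Hence, modulo $\xi^n$,
\[
\partial_b\sigma\equiv\frac{u_b-\xi^b}{A-\xi},\qquad\partial_bA\equiv(u_b-\xi^b)\Big(1+\frac{\xi}{A-\xi}\Big).
\]
The coefficient of $\xi^{n-1}$ in $\sigma$ is $t_n$, so the first congruence gives $\kappa_b=\kappa_0u_b$. The second then gives
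\[
\partial_bA_{n-a}=u_b\kappa_a-\kappa_{a+b}=\kappa_0(u_au_b-u_{a+b}),
\]
which is symmetric in $a$ and $b$. Define $\Psi\in q\,\QQ[[q,t]]$ by $q\partial_q\Psi=A_{n-1}$. Since $A$ depends on $q$ and $t_1$ only through $qe^{t_1}$, the symmetry shows that $\Psi_a=A_{n-a}$ for all $a$. Moreover
\[
\Psi_{a+b,c}+\Psi_{ab}\Psi_{cn}=\kappa_0(u_au_bu_c-u_{a+b+c})
\]
is symmetric in $a,b,c$. The same expression formed from $\Phi_n$ is $\Phi(ab|cn)$, which is also symmetric.

Suppose that $\Phi_n-\Psi$ is nonzero, and let $q^dG(t)$ be its lowest term. Then $G_{a+b,c}$ is symmetric in $a,b,c$, and $G_1=dG$ by the divisor equation. It follows that $G_{ac}=dG_{a+c-1}$, so $G$ is determined by the numbers $G_a(0)$. Give $q$ and $\xi$ degree $1$, and $t_a$ degree $1-a$. Both $\Phi_{an}$ and $A_{n-a}$ are homogeneous of degree $a-n+1$. Thus $G_a(0)=0$ unless $d=1$ and $a=n$, and in that case $G_n(0)=N_1(n,n)-1=0$. So $G=0$, a contradiction.
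\end{proof}

Write $\succeq$ for coefficientwise inequality. From \eqref{eq:trees} we have $A_0\succeq q(1+A_1)$ and $A_1\succeq t_2A_0$. If $n\geq3$ we also have $A_1=A_0(t_2+A_2)$ and $A_2\succeq t_3A_0$. By induction on $d$,
\begin{equation}\label{eq:positive}
[q^dt_2^{d-1}]\,\Phi_{nn}>0\quad(d\geq1),\qquad[q^dt_3t_2^{d-3}]\,\Phi_{nn}>0\quad(n\geq3,\ d\geq3).
\end{equation}
For $d=3$ the second coefficient is $1$, which gives the value $27$ in the introduction.

\begin{proposition}\label{prop:kn}
Let $k=n\geq2$.
\begin{enumerate}[(i)]
\item The strong form fails for all $d\geq2$.
\item If $n=2$, the original form fails for all $d\geq4$.
\item If $n\geq3$, the primary form fails for all $d\geq3$.
\end{enumerate}
\end{proposition}

\begin{proof}
In each case we give an insertion whose local invariant is positive and whose logarithmic invariant is zero. For a map \eqref{eq:maps}, choose the coordinate $t$ so that $z_1/z_2=t^d$. Then $x_1=0$ and $x_2=\infty$, and a point condition at $y_j$ leaves finitely many values for $y_j$.

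(i) Impose points at $y_1,y_2$, impose $H^2$ at $d-2$ further markings, and fix the cross-ratio of $x_1,y_1,x_2,y_2$. The point conditions allow finitely many cross-ratios, so the logarithmic invariant is zero. The local invariant is a positive multiple of the coefficient of $q^dt_2^{d-2}$ in $\Phi(1n|1n)=\Phi_{1nn}^2$. This is positive by \eqref{eq:positive}.

(ii) Impose $d$ points and fix the cross-ratio of $y_1,\ldots,y_4$. This insertion is pulled back along $F$. The logarithmic invariant vanishes for the same reason. The local invariant is a positive multiple of the coefficient of $q^dt_2^{d-4}$ in $\Phi(22|22)=\Phi_{222}^2$, which is positive.

(iii) Impose two points, one $H^3$, and $d-3$ copies of $H^2$. The local invariant is positive by \eqref{eq:positive}. Project from the point $H_1\cap\cdots\cap H_n$. A map \eqref{eq:maps} projects onto the image of a line under the finite map $\PP^{n-1}\to\PP^{n-1}$ that raises the coordinates to the $d$th power. Finitely many such curves pass through two general points. The $H^3$ condition projects to a general linear space of codimension $2$, which misses all of them.
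\end{proof}

\subsection{Two planes in space} In the remaining case both invariants are nonzero.

\begin{proposition}\label{prop:32}
Let $n=3$, $k=2$ and $d\geq2$, and let $\theta$ consist of $d-1$ points and four lines. Put $w_j=\prod_{i=1}^j(1-i/d)$. Then
\[
\langle\theta\rangle^{\loc}=d^{d+1}\Big(d+\sum_{j\geq0}w_j\Big),\qquad
\langle\theta\rangle^{\log}\leq d^{d+1}(d+w_0+w_1+w_2+w_3).
\]
Since $w_4>0$ for $d\geq5$, the primary form fails for all $d\geq5$.
\end{proposition}

\begin{proof}
\emph{The local invariant.} For dimension reasons $\Phi$ is even in $t_2$, and at $t_1=t_2=0$ the series $U=\Phi_3$, $B=\Phi_{22}$ and $G=t_3\Phi_{2222}$ depend only on $z=qt_3$. Let a prime denote $z\partial_z$. The equations $\Phi(11|23)=\Phi(12|13)$, $\Phi(12|33)=\Phi(13|23)$ and $\partial_2\Phi(11|22)=\partial_2\Phi(12|12)$ become
\begin{gather*}
B'(1+U'')=U''(1+B'),\qquad(U''-U')(1+B')=U''B',\\
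G(1+U'')+B''B'=2B''(1+B').
\end{gather*}
The first gives $U'=B$, and the second then gives $B'=B/(1-B)$. As $N_1(2,2,3)=1$, we obtain $B=ze^B$. The third gives $G=B(2-B)/(1-B)^3$. By Lagrange inversion,
\[
\langle\theta\rangle^{\loc}=d^2(d-1)!\,[z^d]G=d^2(d-1)!\,[x^{d-1}]\frac{(2-x)e^{dx}}{(1-x)^2}=d^{d+1}\sum_{j\geq0}(j+2)w_j .
\]
The formula follows from $(j+1)w_j=d(w_j-w_{j+1})$.

\emph{The logarithmic invariant.} Put $r=d-1$ and write $f=[t^d:1:P:Q]$. This fixes $t$ up to a $d$th root of unity. The point conditions determine the $d$th powers of the corresponding markings $p_1,\ldots,p_r$, which leaves $d^{r-1}$ choices. Fix one, and let $\Pi=\prod_j(t-p_j)$. The point conditions now read
\[
(P,Q)=(P_0,Q_0)+\Pi\cdot(P_1,Q_1),
\]
where $P_0,Q_0$ are fixed and $P_1,Q_1$ are arbitrary of degree at most $1$. The pairs $(P_1,Q_1)$ correspond to the lines $\ell=\{[t:1:P_1:Q_1]\}$ disjoint from $\ell_0=H_1\cap H_2$.

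Write the four general lines as $M_i=\{[u:1:R_i(u):S_i(u)]\}$, and define maps $g_i\colon\PP^1\to\PP^3$ of degree $d$ by
\[
g_i(t)=[t\Pi:\Pi:R_i(t^d)-P_0:S_i(t^d)-Q_0].
\]
Then $f(y)\in M_i$ if and only if $g_i(y)\in\ell$. The four conditions $g_i(y_i)\in\ell$ define a section of a rank $8$ bundle on $\mathrm{Gr}(2,4)\times(\PP^1)^4$, with Euler number $2d^4$.

This section has finitely many zeros. For those with $\ell\cap\ell_0=\emptyset$, this is Kleiman's theorem. Those with $\ell=\ell_0$ have each $y_i\in\{p_1,\ldots,p_r\}$. Otherwise $\ell$ meets $\ell_0$ in one point and lies in a plane $z_1=\tau z_2$, with $\tau\in\PP^1$. For general $M_i$, no point of $\ell_0$ lies on two of the curves $g_i$. So three of the points $g_i(y_i)$ are off $\ell_0$, and these have $y_i=\tau$. They are distinct, so they determine $\ell$. They are collinear only if the three corresponding points $M_i\cap\{z_1=\tau^dz_2\}$ are, which happens for finitely many $\tau$.

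Now consider a zero with $\ell=\ell_0$ and $y_i=p_{j_i}$. Its Zariski tangent space consists of the linear maps $\hat\ell_0\to\CC^4/\hat\ell_0=\CC^2$ which send each $g_i(p_{j_i})$ into the line spanned by $(p_{j_i},1)$. This has dimension at least $1$ if three of the $j_i$ agree, and at least $2$ if all four agree. A zero-dimensional local complete intersection of embedding dimension $s$ has length at least $2^s$. So the zeros with $\ell=\ell_0$ contribute at least $r^4+4r(r-1)+3r$, and
\[
\langle\theta\rangle^{\log}\leq d^{d-2}(2d^4-r^4-4r^2+r)=d^{d-2}(d^4+4d^3-10d^2+13d-6).
\]
This is the stated bound.
\end{proof}

\section{Locating the defect I: flat sections}\label{sec:flat}

\noindent We return to a general pair and a $D$-convex class. The aim of this section is Proposition~\ref{prop:defect}.

\subsection{Setup: the universal target} Let $\fM$ be the stack of genus zero prestable curves with markings $x_i,y_j$, with an effective class $\beta_v$ assigned to each component \cite{Cos}. The classes sum to $\beta$, and a component of class zero has at least three special points. Let $\fP\cong\fM\times B\mathbb G_m^k$ parametrise in addition line bundles $L_1,\ldots,L_k$, where $L_i$ has degree $D_i\cdot\beta_v\geq0$ on the component $v$. Let $\fE\to\fP$ be the total space of the vector bundle $\bigoplus_i\pi_\star L_i$, with tautological sections $s_i$.

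These stacks are smooth and of finite type. They are quotient stacks, because the weights and an ample class on $X$ determine a polarisation of the universal curve. We use the Chow groups of \cite{EG}. A class on a smooth quotient stack acts on the Chow groups and the homology of stacks mapping to it.

The equations of the $D_i$ define a morphism $\phi\colon\K\to\fE$. The map $X\to[\mathbb A^k/\mathbb G_m^k]$ is smooth with relative tangent bundle $T_X(-\log D)$. So $\phi$ carries a virtual pullback \cite{Man}, and $\phi^![\fE]=[\K]^{\vir}$. Let $\fZ^J\subseteq\fE$ be the closure of the locus where the curve is smooth and $s_i$ has divisor $d_ix_i$ for each $i\in J$. Then
\begin{equation}\label{eq:log}
\big[\K^{\max}_{0,k+m}(X|\textstyle\sum_{i\in J}D_i,\beta)\big]^{\vir}=\phi^![\fZ^J].
\end{equation}
Indeed, by \cite{AW} the logarithmic virtual class is the virtual pullback of the fundamental class of the stack of logarithmic maps to the Artin fan, and the locus with trivial logarithmic structure is dense in that stack. Its base change to $\fE$ is proper over $\fE$, by \cite{AC,GS} applied to a smooth cover by stable maps to products of projective spaces. It is therefore birational onto $\fZ^J$.

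\subsection{The canonical connection} Let $\omega$ be the relative dualising sheaf. Connections $L_i\to L_i\otimes\omega(x_i)$ relative to $\fP$ exist locally on the curve, and form a torsor under $\omega(x_i)$. In genus zero $R\pi_\star\omega(x_i)=0$. So there is a unique global connection, compatible with base change. It induces a map of vector bundles
\[
\nabla_i\colon\pi_\star L_i\longrightarrow V_i=\pi_\star(L_i\otimes\omega(x_i))
\]
of ranks $d_i+1$ and $d_i$. The bundle $V_i$ is an extension of $L_i|_{x_i}$ by $\pi_\star(L_i\otimes\omega)=(R^1\pi_\star L_i^{-1})^\vee$. Thus on $\K$,
\begin{equation}\label{eq:euler}
\eu(V_i)=(-1)^{d_i+1}\ev_{x_i}^\star D_i\cdot\eu\big(R^1\pi_\star f^\star\OO_X(-D_i)\big).
\end{equation}
Put $V=\bigoplus_iV_i$. Let $\fN\subseteq\fE$ be the zero locus of its section $(\nabla_is_i)_i$, and let $\mathsf N=\phi^{-1}(\fN)$.

\begin{definition}
Let $\Gamma$ be the weighted dual tree of a point of $\fM$. Fix $i$, and root $\Gamma$ at the vertex carrying $x_i$. Let $T_i$ be the set of vertices which have a strict descendant of positive $D_i$-degree. An \textbf{$i$-tip} is a vertex of positive $D_i$-degree which is not in $T_i$. Let $\lambda_i(\Gamma)$ be the number of $i$-tips.
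\end{definition}

Either $T_i$ is a subtree containing the root and the parent of every $i$-tip, or it is empty and the root is the only $i$-tip. For a vertex $v$, let $p_v$ be the special point of the component $C_v$ which leads towards $x_i$.

\begin{lemma}\label{lem:flat}
On a curve with dual tree $\Gamma$, a section of $L_i$ is flat if and only if it vanishes on the components in $T_i$ and vanishes to order at least $D_i\cdot\beta_v$ at $p_v$ on each $i$-tip $v$. Consequently $\ker\nabla_i$ has dimension $\lambda_i(\Gamma)$, and the zero set of a flat section is connected.
\end{lemma}

\begin{proof}
The residues of the connection on the two branches of a node are opposite, and its residues on $C_v$ sum to $-\deg L_i|_{C_v}$. By induction from the ends of the tree, the residue on $C_v$ at $p_v$ is $-m_v$, where $m_v$ is the total degree of $v$ and its descendants. The order of a nonzero flat section at any point is minus the residue there.

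If $v\in T_i$ then some child $w$ has $m_w>0$. A nonzero flat section on $C_v$ would have a pole at the corresponding node, so there is none. If $v$ is an $i$-tip, the connection on $C_v$ has a pole only at $p_v$. There is only one such connection on $\PP^1$, so it is the one which kills the section with divisor $m_vp_v$. On the remaining components the bundle and the connection are trivial, and a section is determined by its value at $p_v$.
\end{proof}

Let $z^J\in A_\star(\fN)$ be the localised Euler class of $\bigoplus_{i\notin J}V_i$ on $\fZ^J$. By \eqref{eq:log} and \eqref{eq:euler},
\begin{equation}\label{eq:zJ}
\Lambda^J=\phi^!z^J .
\end{equation}
In particular, every $\Lambda^J$ is pushed forward from $\mathsf N$.

\subsection{Essential trees} For an edge $e$ of a weighted tree, let $I(e)$ be the set of $i$ such that both sides of $e$ have positive $D_i$-degree. Call $e$ \textbf{essential} if $I(e)\neq\emptyset$, and call a tree essential if all its edges are. Contracting an inessential edge does not change any $\lambda_i$. The \textbf{excess} of $\Gamma$ is
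\[
\epsilon(\Gamma)=\sum_{i=1}^k(\lambda_i(\Gamma)-1)-|E(\Gamma)| .
\]

Let $\Gamma$ be essential. Let $\fP_\Gamma\to\fP$ be the finite gluing map. Its source is smooth, and parametrises curves assembled according to $\Gamma$ from possibly reducible pieces $C_v$. Write $\fE_\Gamma$, $\fN_\Gamma$ and $\xi_\Gamma\colon\K_\Gamma\to\K$ for the base changes. Let $C_{T_i}$ be the union of the $C_v$ with $v\in T_i$, or the point $x_i$ if $T_i$ is empty. Define
\[
Z_{\Gamma,i}=\eu\big(\pi_\star(L_i|_{C_{T_i}})\big)\prod_{v\text{ an $i$-tip}}\eu(W_{i,v}),\qquad W_{i,v}=\pi_\star(L_i\otimes\omega_{C_v}).
\]
This class has degree $d_i+1-\lambda_i$. Put $Z_\Gamma=\prod_iZ_{\Gamma,i}$ and $\zeta_\Gamma=Z_\Gamma\cap[\K_\Gamma]^{\vir}$, so that $\dim\zeta_\Gamma=\nu+\epsilon(\Gamma)$.

\begin{definition}
An essential tree is \textbf{contributing} if it has an edge, $\epsilon(\Gamma)\geq0$, and some map in $\K_\Gamma$ sends $C_{T_i}$ into $D_i$ for every $i$.
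\end{definition}

\begin{proposition}\label{prop:defect}
For each $J$ there are classes $P_\Gamma\in A^{\epsilon(\Gamma)}(\fP_\Gamma)$ such that
\[
\Lambda^{\loc}-\Lambda^J=\sum_{\Gamma\text{ contributing}}\xi_{\Gamma\star}(P_\Gamma\cap\zeta_\Gamma).
\]
\end{proposition}

\begin{proof}
We first localise $Z_\Gamma$. The restriction $\pi_\star L_i\to\pi_\star(L_i|_{C_{T_i}})$ is surjective. Its kernel is the sum over $i$-tips of $\pi_\star(L_i|_{C_v}(-p_v))$. A section in this kernel is flat if and only if it is killed by the maps
\begin{equation}\label{eq:tipmap}
\nabla_i\colon\pi_\star(L_i|_{C_v}(-p_v))\longrightarrow W_{i,v}.
\end{equation}
These do land in $W_{i,v}$: the section vanishes at $p_v$, and the residues at the other attaching points of $C_v$ are zero. Take the localised Euler class of $\bigoplus W_{i,v}$ on the total space of the kernels. We obtain a class $z_\Gamma\in A_\star(\fN_\Gamma)$ whose pushforward is $Z_\Gamma\cap[\fE_\Gamma]$. It is supported where $s_i$ vanishes on $C_{T_i}$ for every $i$.

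Let $\fP_\Gamma^\circ\subseteq\fP_\Gamma$ be the open substack where the curve has no further essential nodes. There $\ker\nabla_i$ has dimension $\lambda_i(\Gamma)$, by Lemma~\ref{lem:flat}. The source of each of the $\lambda_i(\Gamma)$ maps \eqref{eq:tipmap} has rank one more than its target. So over $\fP_\Gamma^\circ$ these maps are surjective, and their kernels sum to $\ker\nabla_i$. Hence the restriction $\fN_\Gamma^\circ$ of $\fN_\Gamma$ is a vector bundle over $\fP_\Gamma^\circ$, and $z_\Gamma$ restricts to its fundamental class. By homotopy invariance and excision, every class on $\fN_\Gamma^\circ$ is the restriction of $P\cap z_\Gamma$ for some $P\in A^\star(\fP_\Gamma)$.

Let $\fN_{\geq j}\subseteq\fN$ be the closed locus of curves with at least $j$ essential nodes. The complement of $\fN_{\geq1}$ is irreducible of dimension $\dim z^J$. Every $z^J$ restricts to its fundamental class, as one checks over smooth curves, where the $\nabla_i$ are surjective. So $z^\emptyset-z^J$ comes from $\fN_{\geq1}$.

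The stratum $\fN_{\geq j}\setminus\fN_{\geq j+1}$ has a finite cover by the $\fN^\circ_\Gamma$ with $|E(\Gamma)|=j$. A class on $\fN_{\geq j}$ is therefore a sum of pushforwards of classes $P_\Gamma\cap z_\Gamma$ and a class on $\fN_{\geq j+1}$. By induction, $z^\emptyset-z^J$ is a sum of such pushforwards over essential trees with an edge. Comparing dimensions gives $\deg P_\Gamma=\epsilon(\Gamma)$, so trees of negative excess do not appear. Now apply $\phi^!$ and use \eqref{eq:zJ}. A term vanishes if the support of $z_\Gamma$ has empty preimage in $\K_\Gamma$.
\end{proof}

\section{Locating the defect II: vanishing}\label{sec:vanishing}

\noindent By Proposition~\ref{prop:defect}, if $\theta$ has degree $\nu$ and $\theta\cap\zeta_\Gamma=0$ for every contributing tree, then $\langle\theta\rangle^J$ is independent of $J$. We use three facts to check this. The first two follow from the axioms for virtual classes of stable maps \cite{Beh}.

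\begin{enumerate}[(V1)]
\item Let $S$ be a set of vertices of class zero and put $\mu=\sum_{v\in S}(\val(v)-3)$, where the valence counts edges and legs. Then $\K_\Gamma=\prod_{v\in S}\Mbar_{0,\val(v)}\times\K'$, and the virtual class is pulled back from $\K'$. So it is annihilated by any cohomology class from $\K'$ of degree greater than $\vdim\K_\Gamma-\mu$.
\item Let $\Gamma''$ be obtained from $\Gamma$ by passing to a subtree of nonzero class, forgetting some legs and stabilising. Then $[\K_\Gamma]^{\vir}$ is obtained from $[\K_{\Gamma''}]^{\vir}$ by flat pullback, exterior product, and Gysin pullback along diagonals. So a cohomology class on $\K_{\Gamma''}$ which annihilates $[\K_{\Gamma''}]^{\vir}$ also annihilates $[\K_\Gamma]^{\vir}$.
\item If $B\subseteq C_{T_i}$ is a special point or a connected union of pieces, then $\eu(\pi_\star(L_i|_B))$ divides $\eu(\pi_\star(L_i|_{C_{T_i}}))$, because restriction of sections is surjective.
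\end{enumerate}
The normalisation sequence shows that $Z_\Gamma$ is pulled back from the space $\K'$ in (V1).

\subsection{The strong form}

\begin{lemma}\label{lem:edge}
A contributing tree has an edge $e$ with $|I(e)|\geq2$. Moreover $D_{I(e)}\neq\emptyset$ for all its edges.
\end{lemma}

\begin{proof}
Let $E_i=\{e:i\in I(e)\}$. If $\lambda_i\geq2$, the edge joining each $i$-tip to its parent lies in $E_i$. Thus $\lambda_i\leq\max(1,|E_i|)$. If every $I(e)$ is a singleton, the $E_i$ partition $E(\Gamma)$ and
\[
\epsilon(\Gamma)\leq\sum_{E_i\neq\emptyset}(|E_i|-1)-|E(\Gamma)|<0 ,
\]
a contradiction. For the second claim, if $i\in I(e)$ then the end of $e$ nearer to $x_i$ lies in $T_i$. So the node lies on $C_{T_i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:W}]
By Lemma~\ref{lem:edge} there are no contributing trees. Apply Proposition~\ref{prop:defect}.
\end{proof}

\subsection{Low degrees}

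\begin{proposition}\label{prop:low}
Suppose that the $D_i$ are ample, and put $d=\min_id_i$. The original form holds if $d\leq2$, or if $k=2$ and $d\leq3$. The primary form holds if $k=2$ and $d\leq4$.
\end{proposition}

\begin{proof}
We may take $m=0$. A primary insertion then becomes the class $\theta=\prod_j\pi_\star f^\star\gamma_j$, which is pulled back from $\K_{0,0}(X,\beta)$.

Let $\Gamma$ be contributing, and let $l$ be the number of vertices incident to exactly one edge. These have nonzero class because $\Gamma$ is essential, so $2\leq l\leq d$. By ampleness, every vertex with a child lies in $T_i$. Hence $T_i\neq\emptyset$ and $\lambda_i\leq l$.

Let $\bar\Gamma$ be obtained by forgetting the $x_i$ and stabilising, and let $p\colon\K_\Gamma\to\K_{\bar\Gamma}$ be the flat forgetful map. As the $T_i$ are nonempty, the bundles defining $Z_\Gamma$ are pulled back along $p$. Thus $\zeta_\Gamma=p^\star\bar\zeta$, where
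\[
\dim\bar\zeta-\nu=\sum_i(\lambda_i-2)-|E(\bar\Gamma)|\leq k(l-2)-|E(\bar\Gamma)| .
\]
The class $p_\star(P_\Gamma\cap p^\star\bar\zeta)$ has dimension $\nu$ and is supported on any cycle representing $\bar\zeta$. So it vanishes when the right-hand side is negative, and then $F_\star$ kills the term indexed by $\Gamma$.

The right-hand side is negative if $l=2$. If $l\geq3$ then $|E(\bar\Gamma)|\geq l$, with equality only for a star. So it is also negative if $k=2$ and $l=3$. This proves the first claim.

If $k=2$ and $d=4$, the only remaining case is that $\bar\Gamma$ is a star with four edges and $\dim\bar\zeta=\nu$. Its centre has class zero, since $d=4$. Then $\theta\cap\bar\zeta=0$ by (V1), applied to $\bar\Gamma$ with $\mu=1$.
\end{proof}

\subsection{Surfaces}

\begin{proof}[Proof of Theorem~\ref{thm:Z}]
Let $\Gamma$ be contributing, and let $k'\geq1$ be the number of nonempty $T_i$. Call an edge from $T_i$ to an $i$-tip an \emph{$i$-edge}. Let $b(e)$ be the number of $i$ for which $e$ is an $i$-edge. Then
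\[
\epsilon(\Gamma)=\sum_e(b(e)-1)-k' .
\]
Inside the topological tree $\Gamma$, let $\hat T_i$ be the subtree $T_i$ together with the adjacent closed halves of the $i$-edges. Since $\Gamma$ is contributing, the hypotheses on $D$ imply that no point lies on three of the $\hat T_i$. They also imply that the set $S$ of vertices lying on two of them consists of vertices of class zero. Define $\mu$ as in (V1). We claim that $\epsilon(\Gamma)<\mu$.

For each unordered pair with $\hat T_i\cap\hat T_j\neq\emptyset$, put
\[
c_{ij}=\#\{e:e\text{ is an $i$-edge and a $j$-edge}\}-|E(T_i\cap T_j)|-\sum_{v\in T_i\cap T_j}(\val(v)-3).
\]
We have $b(e)\leq2$ for every edge, and $b(e)=0$ for edges inside $T_i\cap T_j$. Therefore
\[
\epsilon(\Gamma)-\mu\leq\sum c_{ij}-k' .
\]

Each $c_{ij}$ is at most $1$. If $T_i\cap T_j$ is empty, this holds because the connected set $\hat T_i\cap\hat T_j$ lies inside one edge. Otherwise, let $h$ be the number of edges and legs leaving the subtree $T_i\cap T_j$. The two subtracted terms in $c_{ij}$ sum to $h-3$, and the edges counted by the first term are among these $h$. The direction towards $x_i$ is either the leg $x_i$ or an edge inside $T_i$, so it is not an $i$-edge. The same holds for $j$. These two directions are distinct, since an edge leaving $T_i\cap T_j$ cannot lie inside both trees. So $c_{ij}\leq(h-2)-(h-3)=1$.

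By inclusion-exclusion, $k'$ minus the number of intersecting pairs is the Euler characteristic of the nonempty forest $\bigcup_i\hat T_i$. This is positive, which proves the claim.

Suppose that a marking $p$ with $a_p>0$ lies on a vertex of $T_i\cap T_j$. Then $\ev_p^\star(D_iD_j)$ divides $Z_\Gamma$ by (V3), so $\theta Z_\Gamma=0$. If there is no such marking, $\theta Z_\Gamma$ is pulled back from $\K'$ and has degree $\vdim\K_\Gamma-\epsilon(\Gamma)$. It annihilates the virtual class by (V1).
\end{proof}

\section{Positivity}\label{sec:positivity}

\noindent We now carry the counterexamples of \S\ref{sec:counter} to larger projective spaces. For cycles this is done by restriction. For primary invariants we show that the defect is nonnegative, so that no cancellation can occur.

\subsection{Nef bundles}

\begin{lemma}\label{lem:nef}
If $D_i$ is nef, then $V_i$ is a nef vector bundle on $\K$.
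\end{lemma}

\begin{proof}
This is a case of Fujita--Kawamata semipositivity; we give the short argument. Let $\pi\colon C\to B$ be a family of genus zero nodal curves over a smooth projective curve. Let $x$ be a section in the smooth locus, and $L$ a nef line bundle on $C$. We show that $V(C,x)=\pi_\star(L\otimes\omega(x))$ is nef. We may replace $B$ by a finite cover.

If the general fibre is singular, write $C=C'\cup C''$, glued along a section $x''$, with $x$ on $C'$. Then $V(C,x)$ is an extension of $V(C'',x'')$ by $V(C',x)$. So we may assume that the general fibre is smooth. Passing to the minimal resolution, we may assume that $C$ is smooth.

If $L$ has fibre degree zero then $V(C,x)=0$. Otherwise $V(C,x)$ is an extension of the nef bundle $x^\star L$ by $(R^1\pi_\star L^{-1})^\vee$. A quotient line bundle $A^{-1}$ of the latter, with $\deg A>0$, would give a nonzero element of
\[
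H^0(B,R^1\pi_\star L^{-1}\otimes A^{-1})=H^1(C,(L\otimes\pi^\star A)^{-1}).
\]
This group vanishes by the Kawamata--Viehweg theorem, since $L\otimes\pi^\star A$ is nef and big.
\end{proof}

We use the theorem of Fulton--Lazarsfeld \cite[\S8.2]{Laz}: if $V$ is a nef bundle on a projective scheme and $Y\subseteq V$ is an irreducible cone of dimension $\rk V$, then $\deg0_V^![Y]\geq0$. It extends to $\K$ by passing to a finite cover by a projective scheme.

\subsection{Raising the dimension}

\begin{proposition}\label{prop:raise}
Let $2\leq k\leq n'\leq n$. Consider $\PP^{n'}$ and $\PP^n$, each with $k$ general hyperplanes, in degree $d$. If one of the three forms fails for $\PP^{n'}$, then it fails for $\PP^n$. Moreover $\langle\theta\rangle^{\log}\leq\langle\theta\rangle^{\loc}$ whenever $\theta$ is a product of linear conditions at the $y_j$.
\end{proposition}

\begin{proof}
Take $m=0$, and embed $\PP^{n'}\subseteq\PP^n$ compatibly with the hyperplanes. The stack $\fE$ is the same for both targets. The morphisms $\phi_n$ and $\phi_{n'}$ are smooth, and the second is the restriction of the first. So the defect $\Delta_n=\Lambda^{\loc}-\Lambda^{\log}$ restricts to $\Delta_{n'}$, and $F_\star\Delta_n$ restricts to $F_\star\Delta_{n'}$. This settles the strong and original forms.

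Consider the normal cone of $\fN$ in $\fE$ as a cycle in $V$. One of its components is the restriction of $V$ to $\fZ^{\{1,\ldots,k\}}$, with multiplicity $1$. Let $Y_n$ be the flat pullback along $\phi_n$ of the remainder. It is an effective sum of cones, of dimension $\rk V+\nu$ with $\nu=\dim\Delta_n$, and $\Delta_n=0_V^!Y_n$. The support of $Y_{n'}$ is the part of the support of $Y_n$ lying over maps into $\PP^{n'}$.

Let $\theta$ be given by general linear subspaces $M_j\subseteq\PP^{n'}$, imposing $\dim\Delta_{n'}$ conditions in total. Pull $Y_{n'}$ back to a fibre power of the universal curve, intersect with the preimages of the $M_j$, and push forward. By Kleiman's theorem the intersection is proper. We obtain an effective sum of cones $Y'$ of dimension $\rk V$, with
\[
\langle\theta\rangle^{\loc}-\langle\theta\rangle^{\log}=\deg0_V^!Y' .
\]
This is nonnegative by Lemma~\ref{lem:nef}, which proves the inequality.

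Suppose that it is positive. The Chow form defines a morphism $\rho$ from $\K_{0,k}(\PP^n,d)$ to a projective space, under which the hyperplane class pulls back to $\mathcal H=\pi_\star f^\star H^2$. The locus of maps whose image lies in $\PP^{n'}$ and meets every $M_j$ is $\rho^{-1}(B)$ for a closed set $B$. By the properness above, the part of $Y_n$ over $B$ has dimension at most $\rk V$.

Choose $s$ so that $B$ is cut out by forms of degree $s$. No variety in the support of $Y_n$ of dimension greater than $\rk V$ lies over $B$. So $\nu$ general forms of degree $s$ vanishing on $B$ cut $Y_n$ properly, one after another. The result is an effective sum of cones of dimension $\rk V$, in which every component of $Y'$ appears. All its components have nonnegative degree under $0_V^!$, and one has positive degree. Hence $s^\nu\int\mathcal H^\nu\cap\Delta_n>0$. The primary form therefore fails for $\PP^n$, with $\nu$ insertions of $H^2$.
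\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:X}]
Assume (iii), and let the $D_i$ be ample. For a decomposition of $\beta$ into nonzero effective classes, the set $I$ of Theorem~\ref{thm:W} is $\{1,\ldots,k\}$. If $d=1$ there is no such decomposition. So the strong form holds if $k=1$, $k>n$ or $d=1$. The other entries of the table follow from Proposition~\ref{prop:low} and Theorem~\ref{thm:Z}. This gives (i), which implies (ii). If (iii) fails then so does (ii), by Propositions~\ref{prop:kn}, \ref{prop:32} and \ref{prop:raise}. Here, for $k\geq3$, the failure of the original form follows from that of the primary form.
\end{proof}

\section{Local-logarithmic on Calabi--Yau geometries}\label{sec:CY}

\noindent The proof of Theorem~\ref{thm:Y} has two parts. With at most two insertions, a dimension count along a path kills every contributing tree. With three or more points, either all the invariants vanish or Theorem~\ref{thm:W} applies.

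\subsection{At most two insertions}

\begin{theorem}\label{thm:two}
Suppose that $-(K_X+D)$ is nef and $m\leq2$. Let $\theta=\prod_j\theta_j$, where each $\theta_j$ is either $\ev_{y_j}^\star\gamma_j$ or $\psi_{y_j}^{a_j}\ev_{y_j}^\star\pt$. Then $\langle\theta\rangle^J$ is independent of $J$.
\end{theorem}

\begin{proof}
By the divisor equation for an ample class, we may assume $m=2$. Write $\delta(\beta')=-(K_X+D)\cdot\beta'$, so that $\deg\theta=\nu=n-1+k+\delta(\beta)$. Suppose that $\theta\cap\zeta_\Gamma\neq0$ for a contributing tree $\Gamma$. By Lemma~\ref{lem:edge}, $k\geq2$.

Let $\Gamma'$ be the path joining the vertices that carry $y_1$ and $y_2$, and let $\beta'$ be its total class. For each $i$, let $r_i$ be the vertex of $\Gamma'$ nearest to $x_i$, and let $q_i$ be the special point of $C_{r_i}$ leading towards $x_i$. Using (V3), we choose a factor $Z_i'$ of $Z_{\Gamma,i}$ according to three types.
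\begin{enumerate}[(a)]
\item If $r_i\in T_i$, take the product of $\eu(\pi_\star(L_i|_{C_{T_i\cap\Gamma'}}))$ and the classes $\eu(W_{i,v})$ for the $i$-tips $v$ on $\Gamma'$. There are $\lambda_i'\leq2$ such tips, at most one on each side of $r_i$. The degree is $D_i\cdot\beta'+1-\lambda_i'$.
\item If $r_i$ is an $i$-tip, take $\ev_{q_i}^\star D_i\cdot\eu(W_{i,r_i})$. The degree is $D_i\cdot\beta'$.
\item Otherwise $D_i\cdot\beta'=0$. Take $Z'_i=1$.
\end{enumerate}
Let $Q$ be the set of points $q_i$ with $i$ of type (b).

Consider a vertex $u$ carrying a point descendant $\theta_j$. It lies in no $T_i$, since otherwise $\ev_{y_j}^\star D_i$ divides $Z_\Gamma$ and $\theta Z_\Gamma=0$. So if $e$ is an edge at $u$ and $i\in I(e)$, then $e$ leads towards $x_i$ and $u$ is an $i$-tip. Likewise $u$ is an $i$-tip if it carries $x_i$. As $\Gamma$ is essential, we conclude that $u$ has nonzero class. We also conclude that every special point of $C_u$ is $y_1$, $y_2$, a node of $\Gamma'$, or a point of $Q$.

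In particular, if $\beta'=0$ then both insertions are primary and $\theta=\ev_{y_1}^\star(\gamma_1\gamma_2)$ on $\K_\Gamma$. This vanishes because $\nu>n$. So $\beta'\neq0$.

Let $\Gamma''$ be the stabilisation of $\Gamma'$ with the legs $y_1,y_2$ and $Q$. No special point is forgotten on a vertex carrying a descendant. Hence $\theta\prod_iZ_i'$ is pulled back from $\K_{\Gamma''}$. By (V2), its degree is at most
\[
\vdim\K_{\Gamma''}=n-1-K_X\cdot\beta'+|Q|-|E(\Gamma'')| .
\]
Rearranging gives
\[
k+\delta(\beta-\beta')+|E(\Gamma'')|\leq|Q|+\sum_{i\text{ of type (a)}}(\lambda_i'-1).
\]
The right-hand side is at most $k$, and $\delta(\beta-\beta')\geq0$. So $\Gamma''$ has no edges, and $\Gamma'$ has a single vertex $w$ of nonzero class. Then every $\lambda_i'\leq1$, which forces $|Q|=k$.

Thus $w$ is an $i$-tip for every $i$, and the points $q_i$ are distinct. A branch of $\Gamma$ at $w$ therefore contains at most one $x_i$, and has positive $D_i$-degree only if it contains $x_i$. It follows that $|I(e)|\leq1$ for every edge. This contradicts Lemma~\ref{lem:edge}.
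\end{proof}

\subsection{Three or more points} We use \cite[IV.3.13.3]{Kol}: if a projective variety is chain connected by finitely many proper families of connected rational $1$-cycles, then the components of these cycles span its space of numerical curve classes.

\begin{proposition}\label{prop:three}
Suppose that $K_X+D\equiv0$, $n\geq2$ and $m\geq3$, and that evaluation at $y_1,y_2,y_3$ maps $\mathsf N$ onto $X^3$. Then each $D_a$ is disjoint from, and numerically a positive multiple of, some other component $D_b$.
\end{proposition}

\begin{proof}
For a map in $\mathsf N$, each $f^{-1}(D_i)$ is connected by Lemma~\ref{lem:flat}. Connected closed subsets of a genus zero curve behave like subtrees of a tree. Their intersections are connected, and three of them which meet pairwise have a common point.

\emph{Step 1: the strata.} Any two points of a nonempty $D_I$ lie on the image of a map in $\mathsf N$, and $f^{-1}(D_I)$ is connected. So $D_I$ is connected and rationally chain connected. A minimal nonempty $D_I$ has numerically trivial canonical class by adjunction, so it is a point. Thus every nonempty $D_I$ contains a zero-dimensional stratum.

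Let $\ell=D_I$ be a one-dimensional stratum. It is a rational curve in the image of a map of class $\beta$, so $\beta-[\ell]$ is effective. By convexity, $D_i\cdot\ell\geq0$ for all $i$. By adjunction, $\ell$ meets the components outside $I$ in two points, which we call its ends. They lie on different components $D_a$ and $D_b$, because $D_I\cap D_a$ is connected.

\emph{Step 2: these components $D_a$ and $D_b$ are disjoint.} Otherwise, take a map in $\mathsf N$ through the two ends of $\ell$ and a point of $D_a\cap D_b$. The preimages of $D_I$, $D_a$ and $D_b$ meet pairwise, so they have a common point. Its image lies on $n+1$ components of $D$, which is impossible.

\emph{Step 3: if $\ell=D_I$ is a one-dimensional stratum and $a\in I$, then $D_a\cdot\ell=0$.} Consider the surface $S=D_{I\setminus\{a\}}$, and let $D_c$ contain an end of $\ell$, with $c\notin I$. The stratum $S\cap D_c$ has one end on $D_a$. By Step 2, its other end lies on a component $D_b$ disjoint from $D_a$. So $\ell$ and $\ell'=S\cap D_b$ are disjoint curves on $S$. Their self-intersections $D_a\cdot\ell$ and $D_b\cdot\ell'$ are nonnegative by Step 1. By the Hodge index theorem, both are zero.

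\emph{Step 4: $D_a|_{D_a}\equiv0$ for every $a$.} Choose a zero-dimensional stratum $o\in D_a$. Let $\ell_1,\ldots,\ell_{n-1}$ be the one-dimensional strata through $o$ inside $D_a$. By Step 3 their normal bundles in $D_a$ are trivial. So the deformations of each $\ell_j$ foliate an analytic neighbourhood of $o$ in $D_a$. The tangent lines of the $\ell_j$ span $T_oD_a$. Hence every point near $o$ is joined to $o$ by a chain of $n-1$ such deformations. By properness, every point of $D_a$ is joined to $o$ by a chain of limits of them.

The components of these limits therefore span the numerical curve classes of $D_a$. Each component has nonnegative $D_a$-degree, by convexity. Since $D_a\cdot\ell_j=0$, each has $D_a$-degree zero.

\emph{Step 5: conclusion.} Apply Step 2 to the one-dimensional stratum through $o$ transverse to $D_a$. This gives a component $D_b$ disjoint from $D_a$. Let $A$ be ample. By Step 4, $D_a$ and $D_b$ span an isotropic subspace of $N^1(X)_{\mathbb R}$ for the form $x\cdot y\cdot A^{n-2}$. By the Hodge index theorem they are proportional. The ratio is positive because both are effective and nonzero.
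\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Y}]
If $n=1$, the components of $D$ are disjoint and Theorem~\ref{thm:W} applies. If $m\leq2$, Theorem~\ref{thm:two} applies. So let $n\geq2$ and $m\geq3$.

Every $\Lambda^J$ is pushed forward from $\mathsf N$. If $\mathsf N\to X^3$ is not surjective, all the invariants therefore vanish. Otherwise Proposition~\ref{prop:three} applies. Whenever the set $I$ of Theorem~\ref{thm:W} contains an index $a$, it then contains an index $b$ with $D_a\cap D_b=\emptyset$. So the hypothesis of Theorem~\ref{thm:W} holds, and $\Lambda^J$ is independent of $J$.
\end{proof}

\end{document}
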